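\documentclass[11pt]{article}
\usepackage{amsmath,amsthm}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{center}
{\Large\bf On Obtaining Consecutive Even Cycle Lengths from One Path}

\medskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
{\bf Abstract}

\medskip

\parbox{4.4in}{\small
Verstra\"ete showed that average degree at least $4k$, where $k\ge2$, forces
$(g/2-1)k$ consecutive even cycle lengths in a bipartite graph of girth $g$,
the least of them being at most twice the radius. We give a short,
self-contained proof of this theorem, with the same constants. In place of the
Bondy--Simonovits lemma on cycles with a chord, we read off all the lengths
from one longest path.}
\end{center}

\bigskip

Burr and Erd\H{o}s~\cite{Er} conjectured that, for odd $k$, large average
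degree forces a cycle in every residue class modulo $k$, and
Bollob\'as~\cite{Bo} proved this. A natural strengthening asks for cycle
lengths that are consecutive even numbers. Bondy and Vince~\cite{BV} showed
that minimum degree three gives two cycle lengths differing by one or two.
H\"aggkvist and Scott~\cite{HS} obtained $k$ consecutive even lengths from a
minimum degree quadratic in $k$, and asked whether a linear bound is enough.
Verstra\"ete~\cite{Ve} settled their question with the following theorem, of
which this note gives a simpler proof.

\begin{theorem}[Verstra\"ete]\label{main}
Suppose that $G$ is bipartite, has girth $g$, and has average degree at least
$4k$ for some integer $k\ge2$. Then the cycle lengths of $G$ include
$(g/2-1)k$ consecutive even numbers, the least of which is at most twice the
radius of $G$.
\end{theorem}

Sudakov and Verstra\"ete~\cite{SV} later obtained a number of lengths
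exponential in $g$, under a stronger degree assumption. Liu and Ma~\cite{LM}
showed that minimum degree $k+1$ gives $k$ consecutive even lengths in a
bipartite graph. Neither result contains Theorem~\ref{main}.

\medskip

The proof in~\cite{Ve} finds a long cycle with a chord between two levels of a
breadth-first search tree. Its main work is a lemma, implicit in Bondy and
Simonovits~\cite{BS}, which finds paths of all lengths across a partition of
such a cycle by a periodicity argument and an analysis of the position of the
chord. That lemma also underlies the variant due to Gao, Huo and
Ma~\cite[Lemma~3.2]{GHM}, used recently in~\cite{WW}. Jiang and
Ma~\cite[Lemma~2.6 and Section~5.1]{JM} were the first to obtain $k$
consecutive even lengths by breadth-first search without it. They use the
Erd\H{o}s--Gallai theorem to find a long cycle in a dense colour class of an
edge-colouring, and connect this cycle to an edge of the other colour. Their
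lemma takes no account of girth.

We keep the breadth-first search argument of~\cite{BS,Ve} and the count of
neighbours on a longest path from~\cite[Lemma~3]{Ve}, but we need no long
cycle, no periodicity and no dense colour class. The idea is to grow a path
from a vertex with two neighbours of different colours. Wherever the path is
stopped, at least one of these two neighbours fails to match the colour of its
end. Related local steps occur in earlier work. Gao and
Ma~\cite[Lemma~7, case $k=2$]{GM} start from such a vertex to find two lengths,
and a choice between two ends handles the case of an induced cycle
in~\cite[Lemma~3.2]{GHM}. The next lemma shows that this choice, applied to a
longest path, gives every length that Theorem~\ref{main} requires.

\begin{lemma}\label{fork}
Let $k\ge2$ be an integer and let $g\ge4$ be even. Let $H$ be a connected
bipartite graph with classes $X$ and $Y$, with minimum degree at least $k+1$
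and no cycle shorter than $g$. Suppose that $X$ is coloured and that at least
two colours occur. Then, for each even $s$ with $2\le s\le(g-2)k$, some path of
length $s$ in $H$ joins two vertices of $X$ of different colours.
\end{lemma}

\begin{proof}
As $H$ is connected, some $v_1\in Y$ has neighbours $a$ and $b$ of different
colours. Let $P=v_1v_2\ldots v_m$ be a longest path in $H-\{a,b\}$ starting at
$v_1$. Since $v_1$ has a third neighbour, $m\ge2$. Every neighbour of $v_m$
lies in $V(P)\cup\{a,b\}$. The paths $aP$ and $bP$ have length $m$, and along
either of them any two neighbours of $v_m$ are at least $g-2$ apart, since no
cycle is shorter than $g$.

If $v_m$ is adjacent to at most one of $a$ and $b$, then $aP$ or $bP$ contains
$k+1$ neighbours of $v_m$, so $m>(g-2)k$. Otherwise $av_1bv_m$ is a $4$-cycle,
so $g=4$, and $aP$ contains $k$ neighbours of $v_m$, so $m\ge2k-1$; we then
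extend $P$ by $v_{m+1}=b$. In both cases $P$ has at least $(g-2)k$ vertices.

As $s$ is even, $v_s$ lies in $X$, and it differs in colour from some
$c\in\{a,b\}$. Then $c\notin\{v_1,\ldots,v_s\}$, and $cv_1\ldots v_s$ is the
required path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By passing to a component of largest average degree, we may assume that $G$ is
connected and has no cycle shorter than $g$. Let $\rho$ be its radius, and let
$T$ be a breadth-first search tree rooted at a central vertex, with levels
$V_0,\ldots,V_\rho$. Since $G$ is bipartite, each edge lies in one of the
graphs $G[V_l\cup V_{l+1}]$, $0\le l<\rho$, while each vertex lies in at most
two. As $e(G)\ge2k|G|$, one of these graphs has at least $k$ times as many
edges as vertices. Fix such an $l$, and let $H$ be a minimal non-empty subgraph
of $G[V_l\cup V_{l+1}]$ with $e(H)\ge k|H|$. Then $H$ is connected and has
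minimum degree at least $k+1$. Otherwise we could preserve the inequality by
passing to a component or deleting a vertex of degree at most $k$.

Put $X=V(H)\cap V_l$. Let $w$ be the deepest common ancestor of $X$ in $T$, say
$w\in V_{l-r}$; here $r\ge1$ because $|X|\ge2$. Colour each $x\in X$ by the
child of $w$ on the path in $T$ from $w$ to $x$. By the choice of $w$, at least
two colours occur. The path in $T$ between two vertices of different colours
has length $2r$, and its inner vertices lie in $V_0\cup\dots\cup V_{l-1}$,
hence outside $H$. So the paths of Lemma~\ref{fork} close up through $T$ into
cycles of lengths
\[
2r+2,\quad 2r+4,\quad\ldots,\quad 2r+(g-2)k.
\]
These are $(g/2-1)k$ consecutive even numbers, and $2r+2\le2l+2\le2\rho$.
\end{proof}

The range in Lemma~\ref{fork} is best possible for $g=4$, as is shown by a
complete bipartite graph with $|X|=k+1\le|Y|$. The assumption $k\ge2$ is also
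needed: if $H$ is an $8$-cycle and two colours alternate around $X$, then every
path of length four with ends in $X$ has ends of the same colour.

\medskip

For completeness we recall how two consequences in~\cite{Ve} follow from
Theorem~\ref{main}. The deductions are essentially those given there. The first
removes the assumption that $G$ is bipartite, and implies the conjecture of
Burr and Erd\H{o}s.

\begin{corollary}
Let $k\ge2$. If $G$ has average degree at least $8k$ and its shortest even
cycle has length $g$, then its cycle lengths include $(g/2-1)k$ consecutive
even numbers.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} to the spanning subgraph formed by a maximum cut. This
subgraph keeps at least half of the edges and has girth at least $g$.
\end{proof}

The second is the even cycle theorem of Bondy and Simonovits~\cite{BS}, with
the constant of~\cite{Ve}. We leave aside the classical case of $4$-cycles. The
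growth of balls in the proof is an argument of Kostochka and Pyber~\cite{KP}.

\begin{corollary}
For $k\ge3$, every graph with $n$ vertices and at least $8(k-1)n^{1+1/k}$ edges
contains $C_{2k}$.
\end{corollary}

\begin{proof}
Put $d=4(k-1)$. Taking a maximum cut and repeatedly deleting vertices of small
degree, we find a bipartite subgraph $F$ of minimum degree at least $dn^{1/k}$.
Let $F_j$ be the subgraph of $F$ induced by the ball of radius $j$ about a
fixed vertex. Then $2e(F_j)\ge dn^{1/k}|F_{j-1}|$. If each of $F_1,\ldots,F_k$
had average degree less than $d$, we would have $|F_j|>n^{1/k}|F_{j-1}|$ for
$1\le j\le k$, and hence $|F_k|>n$, which is impossible. So some $F_j$ has
average degree at least $4(k-1)$ and radius at most $k$. By Theorem~\ref{main}
it has $k-1$ consecutive even cycle lengths, the least of which lies between
$4$ and $2k$. One of them is therefore $2k$.
\end{proof}

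\end{document}
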